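\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vphi}{\varphi}
\newcommand{\act}{\mathbin{\triangleright}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\begin{document}
\title{Every One-Band Dunfield--Gong $4$-Sphere is Standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunfield and Gong found a ribbon knot with the same $0$-surgery as $18_{\text{nh}00000601}$, and Oliveira-Smith considered the homotopy $4$-sphere given by one ribbon disk and one gluing map. We prove that the sphere is standard for every knot with this $0$-surgery, every one-band ribbon disk, and every gluing map. The reason is that the monodromy extends over exactly one handlebody, and the resulting sphere also comes from an R-link containing the square knot. We further show that $18_{\text{nh}00000601}$ has no one-band ribbon disk, and that a natural handle decomposition of the sphere carries the Akbulut--Kirby presentation $AK(3)$. Our proof is independent of the earlier one, a step of which conflicts with our calculations.
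\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a knot that has been proposed as a test case for both the \textit{Smooth $4$-dimensional Poincar\'e Conjecture} and the \textit{Slice-Ribbon Conjecture}. The two are connected by a construction of Manolescu and Piccirillo \cite{MP}. Suppose that $K'$ bounds a disk $D\subset B^4$ with exterior $E_D$, and that $\psi:S^3_0(K)\to S^3_0(K')$ is a diffeomorphism of $0$-surgeries. Gluing $E_D$ to the $0$-trace of $K$ gives a homotopy sphere
$$E_D\cup_\psi\overline{X_0(K)}.$$
If this sphere is standard, then $K$ is slice, although no ribbon disk for $K$ is produced. The sphere depends on three choices: the knot $K'$, the disk $D$ and the map $\psi$.

Dunfield and Gong \cite{DG} found such a pair in which $K=K_G$ is the genus five fibered knot $18_{\text{nh}00000601}$ and $K'=K_B$ has a \textit{one-band} ribbon disk, that is, one with two minima and one saddle. An extensive search gave no ribbon disk for $K_G$. The main theorem of Oliveira-Smith \cite{OS} states that the sphere $X_{DG}$ built from their disk and their gluing map is $S^4$. The knot $K_G$ is still not known to be ribbon; see \cite{KS}. Other spheres of this kind were standardized by Nakamura \cite{Nak}, and those coming from generalized square knots by Meier and Zupan \cite{MeZ}, extending work of Gompf \cite{Go}.

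Our main theorem allows all three choices to vary.

\begin{theorem}\label{thm:main}
Let $E$ be a compact orientable $4$-manifold which either
\begin{enumerate}[label=\textup{(\alph*)}]
\item fibers over the circle with handlebody fibers, or
\item is built from one $0$-handle, two $1$-handles and one $2$-handle.
\end{enumerate}
Let $K$ be $K_G$ or $K_B$. For every diffeomorphism $\psi:S^3_0(K)\to\partial E$, the manifold $E\cup_\psi\overline{X_0(K)}$ is diffeomorphic to $S^4$.
\end{theorem}

\begin{corollary}\label{cor:oneband}
Let $D$ be any one-band ribbon disk for any knot $K'$, and let $\psi:S^3_0(K_G)\to S^3_0(K')$ be any diffeomorphism. Then $E_D\cup_\psi\overline{X_0(K_G)}\cong S^4$. In particular, $X_{DG}\cong S^4$ and $K_G$ is slice.
\end{corollary}

\begin{corollary}\label{cor:Rlinks}
Every two-component R-link containing $K_G$ determines the standard $4$-sphere.
\end{corollary}

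The choices do not matter because of the following rigidity statement.

\begin{theorem}\label{thm:unique}
The closed monodromy of $K_G$ extends over exactly one handlebody.
\end{theorem}

Thus $K_G$ has a single Casson--Gordon ball \cite{CG}, and that ball is standard. We also obtain two results which bear on the search for a ribbon disk.

\begin{theorem}\label{thm:fusion}
The knot $K_G$ has no one-band ribbon disk.
\end{theorem}

\begin{theorem}\label{thm:AK}
The sphere $X_{DG}$ has a handle decomposition with two $1$-handles, two $2$-handles and no $3$-handles whose group presentation is, after a change of basis, Andrews--Curtis equivalent to the presentation $AK(3)=\langle y,u\mid yuy=uyu,\ y^3=u^4\rangle$ of \cite{AK}.
\end{theorem}

We do not use the main theorem of \cite{OS}, for the following reason. Its proof asserts that, after a slide, the $2$-handle $R$ is unlinked from one dotted circle and forms a canceling Hopf pair with the other. This would make $R$ conjugate to a meridian in $\pi_1(E_D)$. For the link recorded in \cite[Table 11]{DG}, Proposition \ref{prop:trace} shows that this is false for every one-band disk. The statement of that theorem is nevertheless true, by Corollary \ref{cor:oneband}. The point matters for ribbonness: the cancellations described in \cite{OS} would imply that $K_G$ is ribbon, by \cite[Lemma 5.1]{AT}.

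We do not decide whether $K_G$ is ribbon, and we do not treat arbitrary ribbon disks with several bands. Extending Corollary \ref{cor:oneband} to all slice disks would standardize every Gluck twist (Remark \ref{rmk:gluck}).

\subsection{Organization}
In Section \ref{sec:one} we fix conventions, construct one sphere explicitly, and standardize it. In Section \ref{sec:unique} we prove Theorem \ref{thm:unique} and deduce Theorem \ref{thm:main}. Section \ref{sec:ribbon} contains the proofs of Theorems \ref{thm:fusion} and \ref{thm:AK}. All of the computations are done by hand.

\section{Standardizing One Dunfield--Gong Sphere}\label{sec:one}

\subsection{Conventions and notation}
Manifolds are smooth and orientable. We write $a\act b=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$; in an expression $ab\act c$ the conjugating element is $ab$. We use freely that a closed orientable $3$-manifold with fundamental group free of rank $n$ is $\#^n(S^1\times S^2)$, and that a link with free group is an unlink.

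Diagrams are read from left to right, and strands are listed from top to bottom. In a \textit{half twist} the upper strand descends over the lower one, and full twists have the same handedness. Arcs are labeled by Wirtinger generators: a label $b$ becomes $a\act b$ on passing under an oriented arc $a$ from the left side of $a$ to its right side. Multiplying these conjugating elements along a component, from right to left, gives the inverse of a longitude. The \textit{product} of a bundle of strands is the element by which it conjugates an arc passing downward under it. A full twist on a bundle conjugates each label by the inverse of the product.

\subsection{R-links and handlebody fillings}
A two-component link $K\cup J$ is an \textit{R-link} if its $0$-surgery is $\#^2(S^1\times S^2)$. Capping its trace with two $3$-handles and a $4$-handle gives a homotopy sphere
$$X_{K\cup J}=X_0(K)\cup E_{K,J},\qquad \pi_1(E_{K,J})=\pi_1(S^3_0(K))/\langle\langle J\rangle\rangle .$$
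The manifolds $E_{K,J}$, turned upside down, are exactly the manifolds of type (b) with boundary $S^3_0(K)$. We call a manifold of type (a) with boundary identified with $S^3_0(K)$ a \textit{handlebody filling}. We need two results of Meier and Zupan.

\begin{theorem}[\cite{MeZ}]\label{thm:MZ}
Let $K\cup J$ be an R-link.
\begin{enumerate}
\item If $K$ is nontrivial and fibered, then $E_{K,J}$ is a handlebody filling of $S^3_0(K)$.
\item If $K$ is the square knot, then $X_{K\cup J}\cong S^4$.
\end{enumerate}
\end{theorem}

Part (2) is a case of the main theorem of \cite{MeZ}. Part (1) is the four-dimensional form of their theorem that $J$ can be traded for a Casson--Gordon derivative of $K$ by stabilizations and slides of components other than $K$. See also \cite[Theorem 3.3]{MiZ} and, for one-band disks, \cite{Mi}.

\begin{lemma}\label{lem:kernel}
Let $E$ and $E'$ be handlebody fillings of $Y=S^3_0(K)$. If the kernel of $\pi_1(Y)\to\pi_1(E)$ is contained in the kernel of $\pi_1(Y)\to\pi_1(E')$, then $E\cong E'$ rel boundary.
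\end{lemma}

\begin{proof}
Since $b_1(Y)=1$, the two fibrations of $Y$ are isotopic. Free groups are Hopfian, so the two kernels in the fiber group are equal. By Dehn's lemma the two handlebodies have the same compressing curves. Finally, an extension of the monodromy over a given handlebody is unique up to isotopy rel boundary.
\end{proof}

\subsection{A Kirby diagram}\label{subsec:diagram}
The RBG link of Dunfield and Gong has DT code
\begin{center}\texttt{ycjkdnhQyUtMsaVweFIRCXOBgLJDkP}\end{center}
by \cite[Table 11]{DG}. Its components $R$, $B$, $G$ carry the crossing labels $1$--$20$, $21$--$42$, $43$--$50$. The odd labels $1,3,\dots,49$ are paired with
\begin{gather*}
28,\ 16,\ -34,\ 50,\ -42,\ 40,\ -26,\ 38,\ 2,\ -44;\\
46,\ 10,\ -12,\ -18,\ -36,\ -6,\ -48,\ -30,\ -4,\ 14,\ -24;\qquad -20,\ -8,\ 22,\ -32,
\end{gather*}
and the odd label is on the overstrand when the entry is positive. We choose the mirror image in which $R$ has writhe $-2$. Then $\operatorname{lk}(R,B)=\operatorname{lk}(R,G)=1$ and $\operatorname{lk}(B,G)=-2$. The components $B$ and $G$ are $0$-framed, and since the surgered manifold $Y$ has $b_1=1$, the framing of $R$ is $-1$.

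The component $G$ bounds a disk $\Delta$ pierced once by $R$ and twice by $B$. Reroute the underpass of $B$ through $37,38$ so that it is parallel to the underpass through $27,28$. Push the two fingers of $B$ along $\Delta$, under the arc $7,8$ of $R$; this cancels crossing $31$. Then slide both fingers over $R$. This turns $B$ into $K_B$ and makes $G$ a small meridian of $R$. Hence the exterior of $K_G$ is the exterior of $R$ in $Y=S^3_0(K_B)$, and the framing of $R$ is a meridian of $K_G$.

The old component $R$ has become a cable of three strands. The resulting diagram of $K_B\cup R$ is as follows, with the original crossing labels in parentheses.
\begin{enumerate}[label=(\roman*)]
\item The cable enters from the left, with $R$ on top. Below it, three nested cups create cables $M$ and $M'$, running right and left respectively. The incoming cable descends under $M$ and over $M'$ $(16,17)$, after which we call it $M''$.
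\item Two nested cups are added below $M''$. Their upper ends ascend under $M''$ and $M'$ $(27,28)$ and make a full twist $(29,30)$. The upper of the two, whose label we call $e$, ascends over $M$ $(34)$. The lower is joined by a cap to the top strand of $M'$.
\item The cable $M''$ makes a full twist, and then its lower two strands make a half twist. Its top strand is joined by a cap to the bottom strand of $M'$.
\item The bottom strand of $M$ and the remaining strand of $M'$ run side by side through a region which we call the \textit{box}.
\item The lower strand leaving the box descends over the two remaining strands of $M''$. The upper of those two ascends under $M$ and is joined by a cap to $e$.
\item The two strands now directly below $M$ make, as a pair, two full twists with $M$ $(7$--$14)$, and make one half twist with each other $(24)$. They are joined by nested caps to the lower ends from (ii). Finally $M$ closes up over the top of the diagram.
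\end{enumerate}
The full twist in (iii) corrects the blackboard framing of $R$ to $-1$. The half twist there arises because $B$ and $R$ pass through $\Delta$ in opposite directions.

We will change the contents of the box. Label the strands of $M$ by $\ell,y,x'$ just left of the box, and by $\ell,y,x$ just right of it; thus $\ell$ is a meridian of $R$. Label the strand below $M$ by $z'$ on the left and $z$ on the right. Let $\rho$ label the bottom strand of $M''$ at the end of (iii). Put
\begin{equation}\label{eq:defs}
r=xy\ell,\quad r'=x'y\ell,\quad \Pi=\rho z^{-1}r,\quad k=er'e^{-1}\Pi^{-2},\quad n=krk^{-1},\quad t=kre^{-1}n .
\end{equation}

\begin{lemma}\label{lem:wirt}
Outside the box, the Wirtinger relations reduce to
\begin{gather}
\rho=kr\act y,\qquad z'=n^{-1}e\act y,\qquad e=\Pi^{-1}kr\act x,\label{eq:W1}\\
z=rk^{-1}\act e,\qquad x'=e^{-1}k\act\rho,\label{eq:W2}
\end{gather}
together with $[t,\,n^{-1}e\act\ell]=1$. The framing curve of $R$ is $t^{-1}$. Up to powers of meridians, the arcs of the knot from $z'$ to $x'$ and from $x$ to $z$ contribute
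$$V=e^{-1}kt\qquad\text{and}\qquad W=rk^{-1}\Pi^{-1}kr$$
to the inverse longitude.
\end{lemma}

\begin{proof}
Left of $e$, the cable $M$ has labels $e\act(\ell,y,x')$ and product $m=er'e^{-1}$. The pair in (vi) starts with labels $(z\act\rho,z)$ and product $\rho z^{-1}$, so $M$ and the pair together have product $\Pi$. Their two full twists conjugate $M$ by $\Pi^{-2}r^2$ and the pair by $\Pi^{-2}(\rho z^{-1})^2$. Hence $M''$ has labels $kr^2\act(\ell,y,x)$ and product $n$. After the full twist in (iii) its labels are $kr\act(\ell,y,x)$. The cable $M'$ has labels $n^{-1}e\act(x',y,\ell)$. Steps (iii) and (v) now give \eqref{eq:W1} and the commutation relation. The element $t$ is read along $R$, and $\ell$ has exponent sum $1$ in it.

The pair ends with labels $\Pi^{-2}\act(\rho\act z,\ \rho z^{-1}\act\rho)$. Passing under $M''$ and $M'$ conjugates these by $n^{-1}m$, so the labels at the left of the full twist in (ii) are
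$$n^{-1}k\act(\rho\act z,\ \rho z^{-1}\act\rho).$$
Reading that twist from the right, the same labels are $(\alpha\act e,\ \alpha e^{-1}\act\alpha)$, where $\alpha=n^{-1}e\act x'$. The substitution $(\rho,z)\mapsto(\rho\act z,\rho z^{-1}\act\rho)$ is invertible. So these two relations are equivalent to $n^{-1}k\act(\rho,z)=(\alpha,e)$, which is \eqref{eq:W2}. The conjugating words in the substitution occur on both sides, so they cancel from the longitude. Composing the conjugating elements in \eqref{eq:W1} and \eqref{eq:W2} gives $V$ and $W$.
\end{proof}

Replace the contents of the box by a cap and a cup. This is a band move, and it turns $K_B$ into a link $L_1\cup L_2$, where $y,x',z',\rho$ lie on $L_1$ and $x,z,e$ lie on $L_2$.

\begin{lemma}\label{lem:unlink}
The link $L_1\cup L_2$ is an unlink. Its group is free on $s=y$ and $p=s^{-1}xs$. Writing $p_i=s^ips^{-i}$, we have
\begin{gather*}
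x=z=p_1,\quad e=p_{-2},\quad k=s^{-2},\quad \rho=p_{-1}\act s,\quad x'=z'=p_{-2}^{-1}p_{-3}\act s,\\
t=p_{-1}\,p_{-3}^{-1}\,p_{-2}.
\end{gather*}
\end{lemma}

\begin{proof}
Set $\ell=1$, $z=x$ and $z'=x'$. Then $r=xs$, $\Pi=\rho s$ and $\rho=kx\act s$. The first relation of \eqref{eq:W2} gives $e=k\act p$, and the last of \eqref{eq:W1} gives $k\act x=s\act e$. With $s'=k^{-1}sk$, the latter says that $x=s'\act p$.

Since $ex'e^{-1}=k\rho k^{-1}$, the equation $k\Pi^2=ex'se^{-1}$ becomes $ks\rho s=ese^{-1}$. Substituting for $\rho$ and $e$ gives
$$skxsx^{-1}s'=ps'p^{-1}=px^{-1}s'.$$
So $skxs=p=s^{-1}xs$, and $k=s^{-2}$. The other formulas follow, using $n=sp_{-2}$. Hence $s$ and $p$ generate. On substituting the formulas, \eqref{eq:defs}--\eqref{eq:W2} become identities in the free group on $s,p$, so the group is free.
\end{proof}

We have found a one-band disk $D$ for $K_B$. Its exterior $E_D$ is obtained by dotting $L_1\cup L_2$ and attaching a $0$-framed $2$-handle along a small circle $C$ around the cap and the cup \cite[Section 6.2]{GS}. The framing curve of $C$ is $\theta=x'x^{-1}$. Adding a $2$-handle along $R$ and a $4$-handle gives
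$$X=E_D\cup\overline{X_0(K_G)} .$$
Upside down, $X$ is $X_{K_G\cup U}$, where $K_G$ and $U$ are the knots dual to $R$ and $C$. In particular,
\begin{equation}\label{eq:groups}
\pi_1(E_{K_G,U})=\pi_1(E_D)=\langle s,p\mid\theta\rangle,\qquad \pi_1(E_{U,K_G})=\langle s,p\mid t\rangle .
\end{equation}

\subsection{From $K_G$ to the square knot}
We first identify the fibration of $U$.

\begin{lemma}\label{lem:U}
The knot $U$ is fibered of genus two. The group of its fiber $F$ has a basis $P,S,P',S'$ in which $\partial F=[P,S][S',P']$. With $\eta=PSP^{-2}$ and $\kappa=[S',P']$, the monodromy is
\begin{align*}
\vphi(P)&=\eta S'\eta^{-1}, & \vphi(S')&=\kappa^{-1}PS^{-1}\kappa,\\
\vphi(S)&=\eta P'S'^{-1}\eta^{-1}, & \vphi(P')&=\kappa^{-1}SP^{-1}\kappa P\kappa .
\end{align*}
Moreover, $S$ and $S'$ have the same image in $\pi_1(E_{U,K_G})$.
\end{lemma}

\begin{proof}
The exterior of $U$ is obtained from that of $L_1\cup L_2\cup R\cup C$ by filling the first three components. Let $v$ be a meridian of $C$. The box contributes $z'=v\act x'$, $z=v\act x$ and $\theta=x'x^{-1}=z'z^{-1}$. The elements $\theta$ and $v$ are a meridian and a longitude of $U$. The meridian of $L_1$ has exponent sum $-2$ in $V$, and that of $L_2$ has exponent sum $2$ in $W$. So the fillings impose
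$$t=1,\qquad Vvx'^2=1,\qquad v=Wx^{-2}=z^{-2}W .$$

From $t=1$ we get $k=er^{-2}$ and $z'=\rho$. Hence $\Pi=\theta r=r'$, and the definition of $k$ gives $e=\Pi^{-2}r^2\Pi$. By \eqref{eq:W2}, $z=r^3\act e$ and $\rho=r^2\act x'$. Also $V=r^{-2}$, so $v=\rho^{-2}r^2$. It follows that $r$ and $\theta$ generate the group of $U$.

Put $\eta=\theta r^{-1}$, $\eta_i=r^i\act\eta$ and $\kappa_i=[\eta_i,\eta_{i+2}^{-1}]$. Then
$$z=\eta_1^{-1}\eta_{-1}^{-1}\eta_1,\qquad \rho=\theta z=\kappa_0r,\qquad v^{-1}=\kappa_{-2}\kappa_{-1},\qquad W=\eta_1^{-1}\eta_{-3}^{-1}\eta_{-1}.$$
After conjugation by $r$, the relation $z^2v=W$ becomes
\begin{equation}\label{eq:U}
\eta_2=\eta_0\,\eta_{-2}^{-1}\,\eta_0\,\kappa_{-1}\,\eta_0 .
\end{equation}
Thus $\eta$ is null-homologous. Since \eqref{eq:U} can be solved for either $\eta_2$ or $\eta_{-2}$, the commutator subgroup is generated by $\eta_{-2},\dots,\eta_1$. By Stallings' theorem \cite{St}, $U$ is fibered of genus at most two. Its group surjects onto $\langle s,p\mid t\rangle$, whose Alexander polynomial $T^2+T-1$ is not symmetric. So the genus is two, and these four elements are a basis.

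Define
$$P=\eta_0^{-1}\eta_{-2}^{-1}\eta_0,\qquad S=P^{-1}\eta_0P^2,\qquad S'=r\act P,\qquad P'=r\act(SP).$$
These form a basis, with $\kappa_{-2}=[P,S]$ and $\kappa_{-1}=[S',P']$. The monodromy is conjugation by $\theta=\eta r$, which gives $\vphi(P)$ and $\vphi(S)$ at once. Equation \eqref{eq:U} reads $\eta_2=\eta h\eta$ with $h=PSP^{-1}\kappa$. It gives $\vphi(S')=h^{-1}\eta^{-1}h$ and $\vphi(P')=h^{-1}\eta h\eta^{-1}h$, which are the stated words.

The map to $\langle s,p\mid t\rangle$ sets $v=\ell=1$, so Lemma \ref{lem:unlink} applies, with the extra relations $p_{i-1}=p_ip_{i+1}$. There $P=r^2\act e=k^{-1}\act e=p_0$ and $S'=z=p_1$. Also
$$\eta=\Pi r^{-2}=p_{-1}p_0^{-1}p_2^{-1}p_1^{-1}=p_0p_1p_0^{-2},$$
so $S=p_1$.
\end{proof}

Put $Q=PS$, $N=S^{-1}S'$, $\tilde S=PSP^{-1}$ and $J=PP'^{-1}$. The elements $\tilde S$, $J$, $Q\act P'^{-1}$, $Q\act N$ are a basis of $\pi_1(F)$, and
$$\partial F=\tilde SJ^{-1}\tilde S^{-1}\,[Q\act P'^{-1},\,Q\act N]\,J .$$
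By the Dehn--Nielsen theorem, $J$ is represented by a nonseparating simple closed curve, and $\pi_1(F\setminus J)$ is generated by $Q\act P$, $Q\act P'$, $Q\act N$ and $\partial F$. We regard $J$ as a knot in $S^3$.

\begin{lemma}\label{lem:JRlink}
The link $U\cup J$ is an R-link, and $X_{U\cup J}\cong X$.
\end{lemma}

\begin{proof}
In the closed fiber we have $\kappa=[S,P]$. The formulas of Lemma \ref{lem:U} then give $\vphi(P')=\eta S\eta^{-1}$ and $\vphi(S')=\eta PS^{-1}\eta^{-1}$. In particular $\vphi(J)$ is conjugate to $N$.

Surger $S^3_0(U)$ along $J$ with the surface framing. The fundamental group of the result is generated by the closed fiber group and $\theta$. Its relations are $J=\vphi(J)=1$, and $\theta\act g=\vphi(g)$ for $g\in\pi_1(F\setminus J)$. The first two say $P=P'$ and $S=S'$, and these imply $\vphi(N)=1$. The only remaining relation is
$$\eta^{-1}\vphi(Q)^{-1}\theta Q\act P=S .$$
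Take $\eta^{-1}\vphi(Q)^{-1}\theta Q$ as a generator in place of $\theta$, and eliminate $S$. The group is free of rank two. So $U\cup J$ is an R-link, the framing being $0$ for homological reasons.

By Lemma \ref{lem:U}, $N$ dies in $\pi_1(E_{U,K_G})$, and hence so does $J$. Theorem \ref{thm:MZ}(1) and Lemma \ref{lem:kernel} give $E_{U,J}\cong E_{U,K_G}$ rel boundary.
\end{proof}

\begin{lemma}\label{lem:square}
The knot $J$ is the square knot.
\end{lemma}

\begin{proof}
By van Kampen's theorem, the group of $J$ is $\pi_1(F)$ modulo the relations $\vphi(g)=g$ for $g\in\pi_1(F\setminus J)$. The relation for $\partial F$ is automatic. Introduce $w=Q^{-1}\vphi(Q)$ and $\mu=P^{-1}wP$. The other three relations and the definition of $w$ are equivalent to
$$w\act\vphi(P)=P,\qquad w\act\vphi(S)=\mu S,\qquad w\act\vphi(S')=\mu S',\qquad w\act\vphi(P')=P'.$$
Replace the generator $S$ by $Z=w\eta=P\mu SP^{-2}$. The first two relations say that $S'=Z^{-1}PZ$ and $P'=Z^{-1}P^{-1}ZP^3Z$, so $\kappa=P^{-1}S'$. The last two are then equivalent to
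$$wS'w^{-1}=\mu P^3Z,\qquad wZ^{-1}\mu P^2=\mu P^3Z\mu Z^{-1}.$$
Put $a_1=\mu P$, $a_2=P\mu$, $a_3=ZP$ and $a_4=PZ$. Then $P\act a_1=a_2$ and $P\act a_3=a_4$, and the two relations are equivalent to
$$P\act a_2=a_2a_4^{-1}a_1^{-1}a_4,\qquad P\act a_4=a_1^{-1}a_2a_3^{-1}a_1a_4a_2^{-1}.$$
So the group is a semidirect product of the free group on the $a_i$ with $\Z$. Let $\chi$ be conjugation by $\mu^{-1}=Pa_1^{-1}$, so that $\chi(g)=a_2^{-1}P\act g$. In the basis
$$u_1=a_1a_3a_2^{-1}a_1,\qquad u_2=a_1a_4a_2,\qquad u_3=a_1u_2u_1^{-1},\qquad u_4=a_2u_1^{-1},$$
we find
$$\chi(u_1)=u_2,\quad\chi(u_2)=u_1^{-1}u_2,\qquad\chi(u_3)=u_4,\quad\chi(u_4)=u_4u_3^{-1}.$$
Equivalently, the group is generated by $\mu^{-1}$, $u_1\mu^{-1}$ and $u_3^{-1}\mu^{-1}$, subject to a braid relation between the first generator and each of the others. This is the group of a sum of two trefoils.

A knot with the group of a composite knot is composite \cite{FW}. Since $J$ is fibered with Alexander polynomial $(T^2-T+1)^2$, it is a sum of two trefoils. As a component of an R-link it is slice in a homotopy ball, so its signature vanishes and it is the square knot.
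\end{proof}

Lemmas \ref{lem:JRlink} and \ref{lem:square}, with Theorem \ref{thm:MZ}(2), prove the following.

\begin{proposition}\label{prop:X}
The sphere $X$ is diffeomorphic to $S^4$.
\end{proposition}

\section{The Monodromy Extends over Only One Handlebody}\label{sec:unique}

The manifold $Y$ fibers with fiber $\Sigma$ of genus five, since $K_G$ is fibered of that genus \cite{DG}. For general pseudo-Anosov maps, the compressions are studied algorithmically by Casson and Long \cite{CL}. We argue differently. There are two invariant Lagrangians in $H_1(\Sigma;\Q)$. We exclude one by a nilpotent obstruction, and show that the other determines the handlebody.

\subsection{The group of $K_G$}

\begin{lemma}\label{lem:KG}
The group of $K_G$ is generated by $t$ and two null-homologous elements $\beta,\gamma$. Their conjugates $\beta_i=t^i\act\beta$ and $\gamma_i=t^i\act\gamma$ satisfy
\begin{gather}
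\gamma_0\gamma_2\beta_4\beta_3^{-1}\gamma_3\beta_4\beta_5^{-1}\gamma_3^{-1}\gamma_1^{-1}=1,\label{eq:R1}\\
\beta_0\beta_1^{-1}\gamma_1\beta_3\beta_4\gamma_4^{-1}\beta_4\beta_5^{-1}\gamma_5\,\beta_7\beta_6^{-1}\beta_5^{-1}\beta_3^{-1}\beta_2^{-1}\gamma_0^{-1}=1.\label{eq:R2}
\end{gather}
\end{lemma}

\begin{proof}
Use the original box, so that $x'=x$ and $z'=z$. The $0$-surgery on $K_B$ imposes $VW=1$. By \eqref{eq:W1} and \eqref{eq:W2}, the elements $e,k,r$ generate. Define
$$b=er^{-1}k^{-1},\qquad \sigma=b^{-1}k,\qquad a=b\act t,\qquad c=\sigma\act t .$$
Then $n=bt$, $rk^{-1}=\sigma^{-1}t$ and $e=b^2tb\sigma$. The relation $VW=1$ becomes $\Pi=ct$, and $k\Pi^2=ere^{-1}$ becomes $\sigma=a\Pi^{-2}$. So $b,c,t$ generate, and
\begin{equation}\label{eq:R1'}
\Pi^2a^{-1}ca\,\Pi^{-2}=t .
\end{equation}
Next, $\Pi=tzt^{-1}z^{-1}r$ with $z=\sigma^{-1}t\act e$. Multiplying on the left by $\sigma$ gives
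$$\sigma\Pi=\Pi\, e\,(t^{-1}c^{-1}t)\,e^{-1}k .$$
Here $e^{-1}k=\sigma^{-1}(btb)^{-1}\sigma$, while $\sigma\act\Pi=a\act\Pi$ and $\sigma\act(t^{-1}ct)=c^{-1}(a\act\Pi)$. Therefore
\begin{equation}\label{eq:R2'}
a\,\Pi\, b^2c^{-1}a\,\Pi=\Pi\, b^2tba .
\end{equation}
These relations show that $b$, $c$ and $t$ are homologous. Substituting $b=\beta t$ and $c=\gamma t$ in \eqref{eq:R1'} and \eqref{eq:R2'} gives \eqref{eq:R1} and \eqref{eq:R2}.
\end{proof}

Let $T$ denote conjugation by $t$. Abelianizing \eqref{eq:R1} and \eqref{eq:R2} gives the matrix
$$A(T)=\begin{pmatrix}-T^3(1-T)^2& 1-T+T^2\\ 1-T-T^2+2T^4-2T^5-T^6+T^7& -1+T-T^4+T^5\end{pmatrix},$$
whose determinant is $\pm f(T)f^*(T)$, where
$$f(T)=T^5-(T-1)^2,\qquad f^*(T)=T^3(T-1)^2-1 .$$
The Alexander polynomial of $K_G$ divides this and has degree ten, so it equals $ff^*$. Both factors are irreducible, as they are modulo $2$. Hence, if the monodromy extends over a handlebody $H$, its characteristic polynomial on $H_1(H)$ is $f$ or $f^*$. That polynomial determines the kernel of $H_1(\Sigma;\Q)\to H_1(H;\Q)$.

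\subsection{Excluding one Lagrangian}

\begin{lemma}\label{lem:heis}
The characteristic polynomial on $H_1(H)$ is not $f^*$.
\end{lemma}

\begin{proof}
Suppose it is. Modulo $3$ we have $f^*=(T^2+1)(T^3+T^2-1)$. Let $\xi\in\F_{27}$ satisfy $\xi^3+\xi^2=1$. It has order $13$, and $\xi^4$ is not a root of $f^*$. Let $\mathcal H$ be the group $\F_{27}\times\F_{27}$ with multiplication
$$(v,z)(v',z')=(v+v',\ z+z'+vv'^3-v^3v'),$$
and let $\tau$ be its automorphism $(v,z)\mapsto(\xi v,\xi^4z)$.

The group of $K_G$ surjects onto $\pi_1(H)\rtimes\langle t\rangle$. Choose a nonzero homomorphism $\pi_1(H)\to\F_{27}$ that carries $T$ to multiplication by $\xi$. Since $\pi_1(H)$ is free, it lifts to $h:\pi_1(H)\to\mathcal H$. The maps $h\circ T$ and $\tau\circ h$ differ by a homomorphism to the second factor. As $f^*(\xi^4)\neq0$, the operator $g\mapsto g\circ T-\xi^4g$ is invertible on such homomorphisms. So we can correct $h$ to satisfy $h\circ T=\tau\circ h$.

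Write $h(\beta)=(v_\beta,z_\beta)$ and $h(\gamma)=(v_\gamma,z_\gamma)$. The first row of $A(\xi)$ gives $v_\gamma=\xi^4v_\beta$. These are not both zero, so after composing with an automorphism $(v,z)\mapsto(cv,c^4z)$ we may take $v_\beta=1$. The first coordinates of the successive initial subwords of \eqref{eq:R1} are
$$\xi^4,\ -\xi^{11},\ -\xi^7,\ -\xi^2,\ -\xi^3,\ -\xi^8,\ -\xi^{12},\ \xi^5,\ 0,$$
and those of \eqref{eq:R2} are
$$1,\ \xi^5,\ -\xi^5,\ \xi^6,\ -\xi^{11},\ -\xi^2,\ -\xi^5,\ \xi^5,\ \xi^4,\ \xi^{11},\ -\xi^7,\ \xi^{12},\ -\xi^9,\ \xi^4,\ 0 .$$
For such a sequence $(S_j)$, the quadratic terms contribute $\sum_j(S_jS_{j+1}^3-S_j^3S_{j+1})$ to the second coordinate. This sum is $\xi^{11}$ for the first sequence and $-\xi^9$ for the second. The linear terms are given by $A(\xi^4)$. Thus
$$-\xi^6z_\beta+\xi^{11}z_\gamma+\xi^{11}=0,\qquad -\xi^{12}z_\beta+\xi^4z_\gamma-\xi^9=0 .$$
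Multiplying the first equation by $\xi^6$ and comparing, we get $\xi^4=-\xi^9$. This is impossible, since $\xi$ has odd order.
\end{proof}

\subsection{The other Lagrangian determines the handlebody}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
An extension exists by Theorem \ref{thm:MZ}(1), applied to $K_G\cup U$. Suppose the monodromy extends over both $H$ and $H'$. By Lemma \ref{lem:heis}, the two handlebodies have the same rational Lagrangian. The closed manifold $M=H\cup_\Sigma H'$ therefore has $b_1(M)=5$, and $\pi_1(M)$ is generated by five elements. The two extensions define a diffeomorphism $\Psi$ of $M$ with characteristic polynomial $f$ on $H_1(M;\Q)$.

A root of $f$ is a unit of prime degree five and is not a root of unity, so none of its positive powers is rational. Hence every positive power of $\Psi$ acts irreducibly on $H_1(M;\Q)$. We pass to powers of $\Psi$ as needed.

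We claim that $\pi_1(M)$ is free. A power of $\Psi$ preserves, up to conjugacy, each factor of the Grushko decomposition that is not infinite cyclic. So each such factor has first Betti number $0$ or $5$. Since the rank is five, Grushko's theorem shows that either $\pi_1(M)$ is free or $M$ is irreducible.

Suppose $M$ is irreducible. A power of $\Psi$ preserves each JSJ torus and each piece. By irreducibility of the action, the dual graph is a tree, the tori have zero image in $H_1(M;\Q)$, and some piece $M_0$ carries all of $H_1(M;\Q)$. This piece is not hyperbolic, by Mostow rigidity, and $M$ is not a Sol manifold, because $b_1(M)=5$. So $M_0$ is Seifert fibered. Its regular fiber is also zero in $H_1(M;\Q)$: it lies on a JSJ torus, or else $M_0=M$ and it spans an invariant subspace.

Let $\hat B$ be the base surface of $M_0$ with each boundary circle collapsed to a point. Then $H_1(\hat B;\Q)$ surjects onto $H_1(M;\Q)$. Collapsing the other pieces gives a map $M\to\hat B$ that is surjective on $\pi_1$. Thus $b_1(\hat B)=5$, so $\hat B$ is nonorientable and $H_1(\hat B;\Z/2)$ has rank six. This contradicts the fact that $\pi_1(M)$ has five generators, and proves the claim.

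So $\pi_1(M)$ is free of rank five. The surjections from $\pi_1(H)$ and $\pi_1(H')$ onto it are isomorphisms, and hence $H$ and $H'$ have the same kernel in $\pi_1(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use $\psi$ to identify $\partial E$ with $Y$. If $E$ is of type (b), then $E=E_{K_G,J'}$ for some R-link $K_G\cup J'$, and Theorem \ref{thm:MZ}(1) shows that $E$ is of type (a). The same applies to the disk exterior $E_D$ of Section \ref{subsec:diagram}. By Theorem \ref{thm:unique} and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:rel}
E\cong E_D\quad\text{rel boundary.}
\end{equation}
For $K=K_G$, the glued manifold is therefore $X$, which is $S^4$ by Proposition \ref{prop:X}. For $K=K_B$, it is $E_D\cup\overline{X_0(K_B)}$, which is $S^4$ because $D\subset B^4$ bounds $K_B$.
\end{proof}

The exterior of a one-band disk is of type (b), as is each $E_{K_G,J'}$. This proves Corollaries \ref{cor:oneband} and \ref{cor:Rlinks}; sliceness follows because the $0$-trace of $K_G$ embeds in $S^4$.

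\begin{remark}\label{rmk:gluck}
Summing $D$ with a $2$-knot replaces a neighborhood of a meridian of $D$ in $X\cong S^4$ by the exterior of that $2$-knot. Since $R$ has odd framing, the spin structures that $X$ and $B^4$ induce on $E_D$ differ along this meridian. The resulting sphere is therefore the Gluck twist of the $2$-knot. So Corollary \ref{cor:oneband} cannot be extended to all slice disks without proving that all Gluck twists are standard.
\end{remark}

\section{Ribbon Disks for $K_G$}\label{sec:ribbon}

By \eqref{eq:groups}, \eqref{eq:rel} and Lemma \ref{lem:unlink}, every filling of $Y$ of type (a) or (b) has fundamental group
$$\Gamma=\langle s,p\mid s^3ps^{-3}=p^{-1}s^{-1}p\act s\rangle .$$
The element $s$ is a meridian of $K_B$. The curve $R$, which is a meridian of $K_G$, is conjugate to $t^{\pm1}$, and $t$ is conjugate to $sps^{-2}p^{-1}sp$.

\subsection{A trace obstruction}
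The second part of the next proposition uses the classical fact that the commutator trace constrains generating pairs.

\begin{proposition}\label{prop:trace}
In $\Gamma$, the element $t$ is not conjugate to $s^{\pm1}$. Moreover, $\Gamma$ is not generated by two conjugates of $t$.
\end{proposition}

\begin{proof}
Let $\zeta=e^{i\pi/4}$ and let $u$ satisfy $u^2-3u+3=0$, so that $\Z[u]$ is the ring of Eisenstein integers. Send
$$s\mapsto\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad p\mapsto\begin{pmatrix}\zeta&0\\u&\zeta^{-1}\end{pmatrix}.$$
Since $s^4=-I$, the relation of $\Gamma$ becomes $ws=pw$ with $w=sp^{-1}s^{-1}p$. Multiplying out, this is equivalent to $u^2-3u+3=0$. So we have a representation of $\Gamma$, in which
$$\tr s=\tr p=\sqrt2,\qquad \tr(sp^{-1})=2-u,\qquad \tr t=\sqrt2\,(u^3-2u^2+1)=-2\sqrt2 .$$
This proves the first statement.

If $g,h\in SL_2(\mathbb C)$ have the same trace and $d=\tr(gh^{-1})-2$, then
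$$\tr[g,h]-2=d\,\bigl(d+4-(\tr g)^2\bigr).$$
For the pair $s,p$ this is $u(u-2)$, which has absolute value $\sqrt3$. For a pair $t,t'$ of conjugate elements it is $d(d-4)$. Here $d\in\Z[u]$, because $tt'^{-1}$ is a word of even length in $s$ and $p$.

If $g'$ and $h'$ are words in $g$ and $h$, then $\tr[g',h']-2$ is a multiple of $\tr[g,h]-2$ in $\Z[\tr g,\tr h,\tr gh]$, because it vanishes on reducible pairs. Suppose $t$ and $t'$ generate $\Gamma$. Then $d(d-4)$ and $u(u-2)$ divide each other as algebraic integers, so they differ by a unit of $\Z[u]$. Hence $|d|\,|d-4|=\sqrt3$. Both factors are at least $1$, so both are at most $\sqrt3$. This gives $4\le2\sqrt3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fusion}]
The exterior of a one-band disk for $K_G$ would be of type (b), so its group would be $\Gamma$. That group would be generated by two meridians of $K_G$, contrary to Proposition \ref{prop:trace}.
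\end{proof}

\subsection{The Akbulut--Kirby presentation}

\begin{proof}[Proof of Theorem \ref{thm:AK}]
By \eqref{eq:rel}, $X_{DG}\cong X$. The decomposition of Section \ref{subsec:diagram} gives the relations
$$p^{-1}s^{-1}p=sps^{-2},\qquad s^3ps^{-3}=p^{-1}s^{-1}p\act s .$$
Substituting one relation into the other is a composite of Andrews--Curtis moves. Substitute the first into the second, and put $p=us$. This gives
$$us^2=sus^2u,\qquad s^2u=usu^{-1}s .$$
Substituting the second into the first turns it into $usu=su^2s$. With $s=uy$, the relations are now
$$uyu=yu^3y,\qquad yuyu=uy^2 .$$
Using the second, replace the first by $uy=y^2u^3$. Substituting this twice in the second gives $yu^4=u^3y$.

Write $w(a,b,c)=yu^ayu^by^{-1}u^c$, so that the first relator is $w(0,3,-1)$. Modulo $yu^4=u^3y$, the conjugacy class of $w(a,b,c)$ is unchanged when we add $(0,-4,3)$, $(-3,4,0)$ or $(4,0,-3)$ to $(a,b,c)$. Subtracting these two, three and two times respectively, we reach $w(1,-1,-1)$, which is the relation $yuy=uyu$. This gives $y^{-1}uy=uyu^{-1}$, which turns $y^{-1}u^3y=u^4$ into $y^3=u^4$.
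\end{proof}

Consequently, a handleslide trivialization of $K_G\cup U$ would give an Andrews--Curtis trivialization of $AK(3)$. In this respect $K_G$ resembles the slice knots of Gompf, Scharlemann and Thompson \cite{GST}, whose construction starts from the same family of presentations. Two questions remain.

\begin{question}
Does $K_G$ bound a ribbon disk with two or more bands?
\end{question}

\begin{question}
Does Corollary \ref{cor:oneband} hold for ribbon disks with any number of bands?
\end{question}

\end{document}
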